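\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\def\A{{\mathcal A}}\def\B{{\mathcal B}}\def\D{{\mathcal D}}
\def\E{{\mathcal E}}\def\H{{\mathcal H}}\def\RR{{\mathbb R}}
\def\<{\langle}\def\>{\rangle}
\def\out{{\mathrm{out}}}\def\rad{{\mathrm{rad}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Asymptotic completeness for massless waves\\ in two-dimensional quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider two-dimensional local nets with a stress-energy tensor which obeys a quantum energy inequality and whose trace has infrared dimension larger than two. Neither conformal symmetry nor integrability is assumed. We prove that the energy-momentum which remains after subtracting that of the outgoing massless waves has a mass gap.

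Hence every state below a positive mass threshold turns completely into waves. The same holds at all energies if and only if the trace detects no massive particle. When the waves carry no charge, this is asymptotic completeness in the sense of Buchholz, and the S-matrix is unitary in the corresponding range of masses.
\end{abstract}

\section{Introduction}

A basic aim of algebraic Quantum Field Theory is to understand theories which are strictly local, produce particles and are asymptotically complete. For massless theories in two dimensions there is a scattering theory of left- and right-moving waves, due to Buchholz \cite{Bu75}. Tanimoto \cite{Ta1} showed that an asymptotically complete net can be recovered from two chiral nets and the S-matrix. Bischoff and Tanimoto \cite{BT} then constructed wedge-local nets of this form whose S-matrices change the bosonic particle number. In this approach completeness is an input, because the Hilbert space is defined as a space of collision states. Here we ask the converse question: does a strictly local theory without mass gap resolve into waves at large times?

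The published answers concern special theories. Completeness holds for chiral conformal nets and their deformations \cite{DT1}, and in a generalized sense for completely rational conformal nets \cite{DT2}. In conformal nets, however, waves do not interact \cite{Ta2}. Lechner's models \cite{Le} are complete, but they are massive and integrable. The criterion of Dybalski and G\'erard \cite{DG} requires mass gaps, and the theorems on Rayleigh scattering of massless bosons \cite{FS,DGK} are non-relativistic. Buchholz conjectured that, whenever there is a stress-energy tensor, the asymptotic particles account for the whole energy-momentum of a state \cite{Bu94}. In two dimensions Dybalski deduced from such a tensor that the particle content is not empty \cite{Dy}.

We prove a completeness theorem for theories which approach a conformal theory at large distances. There are two quantitative assumptions, stated in Section \ref{tensor}. One is a quantum energy inequality of the type found in \cite{Fl,FH}. The other is a polynomial local energy bound which says that the trace of the stress-energy tensor is an irrelevant field. Let $P_\pm$ be the lightlike components of the energy-momentum and $Q_\pm$ those of the outgoing waves. Our main result, Theorem \ref{main}, is that the joint spectrum of $R_\pm=P_\pm-Q_\pm$ lies in
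\[
\{0\}\cup\{(r_+,r_-): r_\pm>0,\ 4r_+r_-\ge m^2\}\qquad\text{for some } m>0 .
\]
Thus the waves carry all the energy-momentum of any state of mass below $m$. Theorem \ref{all} characterizes the theories in which they do so at all energies. As there is no gap, no bound on the number of produced quanta is available even below $m$, and the proof uses none.

Three possibilities have to be excluded. First, energy could stay at timelike velocities while breaking up into ever lighter pieces. We treat this by a stopping time argument in the spirit of Calder\'on--Zygmund and Cuculescu \cite{Cu}. We measure the trace weakly in a row of cells and subdivide only the cells where the outcome is large. Second, energy could approach the speed of light and still fall behind every light ray. This is excluded by applying the resulting bound in boosted frames. Third, energy could reach lightlike infinity without contributing to $Q_\pm$. Here we use the Virasoro algebra of the outgoing waves.

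We verify the assumptions for conformal nets, the free massive fermion and their tensor products. They are expected to hold for flows between conformal theories with a power-law approach to the infrared fixed point, but we have not verified them in a model with interacting waves.

Section \ref{prelim} contains the setting and elementary energy bounds, and Section \ref{examples} the examples. In Section \ref{trace} we prove the bound on the trace. In Section \ref{completeness} we estimate the flux to lightlike infinity and derive the completeness theorems. Section \ref{outlook} lists open problems.

\section{Preliminaries}\label{prelim}

\subsection{Local nets on $\RR^2$}

Let $\A$ be a {\bf local net} in a vacuum representation. This is an isotonous, local and Poincar\'e covariant family of von Neumann algebras $\A(O)$ on $\H$, indexed by double cones. The spectrum condition holds, and the translation invariant unit vector $\Omega$ is unique up to a phase and cyclic for $\bigcup_O\A(O)$. It is then cyclic for the local operators in any wedge.

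We put $u=t-x$, $v=t+x$ and write the translations as $e^{i(uP_++vP_-)}$. Then $P_\pm\ge0$, the Hamiltonian is $H=P_++P_-$, and the squared mass is $4P_+P_-$.

Let $\D=\bigcap_n\mathrm{Dom}(H^n)$ and $\<X\>_\Psi=\<\Psi,X\Psi\>$. Inequalities between operators are meant as forms on $\D$. Test functions are real, smooth and compactly supported. We write $f_L=f(\cdot/L)$ and $\square_L=\{|t|,|x|\le L\}$. The letter $C$ denotes constants which may change from line to line. They never depend on a variable scale, and they depend on a vector only where this is indicated.

\subsection{Waves and their momentum}\label{waves}

The spaces of right- and left-moving {\bf waves} are $\H_\pm=\ker P_\mp$. Let $b\in C_c^\infty(0,\infty)$ be a probability density and $A$ a local operator. The {\bf outgoing asymptotic field} \cite{Bu75} is the strong limit
\[
\Phi_+(A)=\lim_{V\to\infty}\int V^{-1}b(v/V)\,e^{ivP_-}Ae^{-ivP_-}\,dv .
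\]
On $\Omega$ the averages converge to the projection of $A\Omega$ onto $\H_+$, by the mean ergodic theorem. They eventually commute with any local $B$ situated at larger values of $u$ than $A$. Hence the limit exists and does not depend on $b$, and
\begin{equation}\label{chiral}
[\Phi_+(A),B]=0=[\Phi_+(A),\Phi_+(B)]\qquad\text{for such } B .
\end{equation}
The map $\Phi_+$ is Poincar\'e covariant and its values commute with $P_-$. One defines $\Phi_-$ by exchanging $u$ and $v$.

Let $\B_\pm$ be the von Neumann algebra on $\H$ generated by the $\Phi_\pm(A)$. These two algebras commute by locality, and $\overline{\B_\pm\Omega}=\H_\pm$. The space of {\bf collision states} is $\H^\out=\overline{\B_+\B_-\Omega}\cong\H_+\otimes\H_-$. Incoming objects are defined likewise, and the S-matrix maps each outgoing collision state to the incoming one with the same waves.

\begin{theorem}[Borchers, Arveson; see {\cite[Chapter II]{Bo}}]\label{BA}
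Let $P\ge0$ and suppose that $\mathrm{Ad}\,e^{iaP}$ preserves a von Neumann algebra $\B$. There is a unique $Q\ge0$ affiliated with $\B$ which generates the same automorphisms of $\B$ and is minimal, in the sense that $e\,1_{[0,\delta]}(Q)\neq0$ for all $\delta>0$ and all nonzero projections $e\in\B'$. The generator of $e^{iaP}e^{-iaQ}$ is positive and affiliated with $\B'$.
\end{theorem}

Applying this to $(\B_\pm,P_\pm)$, we obtain the {\bf momenta of the waves} $Q_\pm$ and the {\bf residual momenta} $R_\pm=P_\pm-Q_\pm$. A splitting of this kind was used for photons in \cite{FMS}. The four operators commute, and $R_\pm$ are affiliated with $(\B_+\vee\B_-)'$. By uniqueness, the joint spectrum of $R=(R_+,R_-)$ is boost invariant. We call
\[
\H^\rad=\ker R_+\cap\ker R_-
\]
the space of {\bf pure radiation}. It contains $\H^\out$. It can be larger, because the two waves may carry opposite charges, as in a non-chiral conformal net.

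\subsection{The stress-energy tensor}\label{tensor}

Let $T^{\mu\nu}$ be a hermitian, symmetric, conserved and covariant tensor field with zero vacuum expectation. By a {\bf component} we mean a real linear combination of the $T^{\mu\nu}$. We use
\[
T_\pm=\tfrac14(T^{00}+T^{11}\pm2T^{01}),\qquad \Theta=\tfrac14(T^{00}-T^{11}),\qquad p_\pm=T_\pm+\Theta .
\]
Thus $4\Theta$ is the trace, $T^{00}=p_++p_-$, and $\partial_vT_++\partial_u\Theta=0=\partial_uT_-+\partial_v\Theta$. For a component $\phi$ we write $\phi(f)=\int f\phi\,dt\,dx$ and $\phi(t;k)=\int k(x)\phi(t,x)\,dx$. We assume the following.
\begin{enumerate}
\item[(T1)] {\bf Locality.} For each component $\phi$, the form $(1+H)^{-n}\phi(0)(1+H)^{-n}$ is bounded for some $n$. The operator $\phi(f)$ preserves $\D$, and its closure is affiliated with $\A(O)$ if $\mathrm{supp} f\subset O$.
\item[(T2)] {\bf Generation of translations.} If $k=1$ near $0$, then $p_\pm(0;k_\ell)\to P_\pm$ as forms on $\D$ when $\ell\to\infty$.
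\item[(T3)] {\bf Quantum energy inequality.} There is $C_0$ such that $p_\pm(0;g^2)\ge-C_0\int g'^2$ for every test function $g$ on $\RR$.
\item[(T4)] {\bf Irrelevance of the trace.} There are $\kappa>0$, an integer $N\ge1$ and two test functions $f^0,h^0$ with $\int f^0=1$ such that
\[
\pm\Theta(f^0_L)\le CL^{-\kappa}\bigl(1+T^{00}(h^0_L)^{2N}\bigr)\qquad\text{for } L\ge1 .
\]
\end{enumerate}
The first two conditions say that $T^{\mu\nu}$ is a stress-energy tensor of $\A$ (cf.\ \cite{FHe,Dy}). By (T1), its matrix elements on $\D$ are smooth functions. Condition (T3) is the inequality of Flanagan and Fewster--Hollands \cite{Fl,FH} with an unspecified constant. For an argument that its lightlike version holds in theories with a conformal ultraviolet limit, see \cite{FR}.

A field of scaling dimension $\Delta$ smeared with $f_L$ has size $L^{2-\Delta}$. So (T4) says that $\Theta$ has infrared dimension at least $2+\kappa$, in the sense of a local energy bound (cf.\ \cite{CTW}). For a fixed state with energy in the region concerned, the right-hand side grows like $L^{2N-\kappa}$. Hence (T4) gives no direct information on the behaviour of that state at large times.

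The assumptions are symmetric under $x\mapsto-x$ and $t\mapsto-t$. Each statement below therefore has a mirror image and an incoming version.

\subsection{Energy bounds}\label{bounds}

In this subsection we do not use (T4). Let $|k|\le1$ and let $g=1$ on $\mathrm{supp}\,k$. Applying (T3) to $g\sqrt{2\mp k}$, and then (T2), we get
\begin{equation}\label{sharp}
\pm p_+(t;k)\le2p_+(t;g^2)+C\!\int(k'^2+g'^2),\qquad \pm p_+(t;k)\le2P_++C\!\int k'^2 .
\end{equation}
We say that $f$ has {\bf type $(\tau,n)$} if $|f|\le\tau^{-1}$, $|\nabla f|\le\tau^{-2}$ and $\mathrm{supp} f\subset I\times\Sigma$. Here $I$ is a time interval of length $2\tau$ and $\Sigma$ is a union of at most $n$ space intervals of length $2\tau$.

\begin{lemma}\label{crude}
If $f$ has type $(\tau,n)$ and $\phi=T_+$ or $\Theta$, then $\pm\phi(f)\le C(P_++n/\tau)$.
\end{lemma}
\begin{proof}
Integrating (T3) over time and applying a boost, we find $(T_++\lambda\Theta)(F^2)\ge-C_\lambda\int|\nabla F|^2$ for every $\lambda>0$. Choose $\chi=\chi_1(t)\chi_2(x)$ with $0\le\chi_i\le1$ and $|\chi_i'|\le2/\tau$, where $\chi_1,\chi_2$ equal $1$ on $I,\Sigma$ and are supported in their $\tau$-neighbourhoods. With $F=\chi\sqrt{2/\tau\mp f}$ we obtain
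\[
\pm(T_++\lambda\Theta)(f)\le2\tau^{-1}(T_++\lambda\Theta)(\chi^2)+C_\lambda n/\tau .
\]
Combining the cases $\lambda=\frac12$ and $\lambda=\frac32$ gives
\begin{equation}\label{dominant}
\pm\phi(f)\le C\tau^{-1}\bigl(p_+(\chi^2)+Cn\bigr).
\end{equation}
Now apply \eqref{sharp} to $k=\chi_2^2$ and integrate against $\chi_1^2$.
\end{proof}

The next lemma turns form bounds into operator bounds.

\begin{lemma}\label{form}
Let $G\ge\omega>0$ be self-adjoint and $X$ symmetric, and suppose that $X$, $G$ and $e^{i\sigma G}$ preserve $\D$. Let $0<q<2$. If $\pm X\le\alpha G^q$ and $\pm i[G,X]\le\alpha\omega G^q$, then $\|X\Psi\|\le2\alpha\|G^q\Psi\|$ on $\D$.
\end{lemma}
\begin{proof}
The space $\D$ is a core for all positive powers of $G$. With $a=q/2$, the operator $B=G^{-a}XG^{-a}$ therefore satisfies $\|B\|\le\alpha$ and $\|[G,B]\|\le\alpha\omega$. The formula $G^a=c_a\int_0^\infty\lambda^{a-1}G(G+\lambda)^{-1}d\lambda$ gives
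\[
\|[G^a,B]\|\le\alpha\omega\,c_a\int_0^\infty\lambda^a(\omega+\lambda)^{-2}d\lambda=a\alpha\omega^a .
\]
The claim follows from $X\Psi=BG^q\Psi+[G^a,B]G^a\Psi$.
\end{proof}

We also need the {\bf commutator theorem} \cite{Fr,TL}. Suppose that a symmetric $X:\D\to\D$ and all its iterated commutators with $H$ are $H$-bounded. Then $X$ is essentially self-adjoint, and $e^{i\sigma X}$ is a smooth one-parameter group on the Fr\'echet space $\D$. Since $[H,\phi(f)]=i\phi(\partial_tf)$, the two lemmas show that this applies to every smeared component. We use the same symbol for the closure.

Fix a test function $g_0$ equal to $1$ on $[-6,6]$, and a probability density $b_0\in C_c^\infty(-3,3)$ which is positive on $[-2,2]$. By (T3) there is $C_1$ such that
\[
e_\Lambda(t):=T^{00}\bigl(t;g_0(\cdot/\Lambda)^2\bigr)+C_1/\Lambda\ge1/\Lambda .
\]
We define the {\bf local Hamiltonian} $G_\Lambda=\int\Lambda^{-1}b_0(t/\Lambda)e_\Lambda(t)\,dt\ge1/\Lambda$.

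\begin{lemma}\label{local}
Let $\phi$ be a component and $\mathrm{supp} f\subset\square_\Lambda$.
\begin{enumerate}
\item[(a)] $[G_\Lambda,\phi(f)]=i\phi(\partial_tf)$.
\item[(b)] If $|t|\le2\Lambda$, $|k|\le1$ and $\mathrm{supp}\,k\subset[-2\Lambda,2\Lambda]$, then $T^{00}(t;k)\le C(G_\Lambda+\int k'^2)$.
\item[(c)] If $f$ has type $(\tau,n)$ with $\tau\le\Lambda$, then $\pm\phi(f)\le C(G_\Lambda+n/\tau)$. If $\tau\partial_tf$ has this type too, then $\|\phi(f)\Psi\|\le C\|(G_\Lambda+n/\tau)\Psi\|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By locality the commutator does not change if the spatial cutoff in $G_\Lambda$ is enlarged. By (T2) and \eqref{sharp} it equals $[H,\phi(f)]$.

(b) Let $|g_1|\le1$, with $g_1=1$ on $[-2,2]$ and support in $[-3,3]$. Put $e(t)=T^{00}(t;g_1(\cdot/\Lambda)^2)$. The conservation law, \eqref{sharp} and its mirror image give $e(t)\le Ce_\Lambda(t)$ and $\pm\Lambda e'(t)\le Ce_\Lambda(t)$. Hence, for $|t|\le2\Lambda$,
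\[
e(t)\le\frac C\Lambda\int_{-2\Lambda}^{2\Lambda}e_\Lambda(t')\,dt'\le CG_\Lambda .
\]
One more application of \eqref{sharp} gives the claim.

(c) In \eqref{dominant} we may take $\chi$ supported in $\square_{2\Lambda}$. Add \eqref{dominant} to its mirror image and use (b) with $k=\chi_2^2$. The operator bound follows from (a) and Lemma \ref{form}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Conformal nets}
In a conformal net whose translations are generated by two Virasoro fields $T_\pm$, we have $\Theta=0$. So (T4) is trivial, and (T3) is the theorem of \cite{FH}. Rationality plays no role.

\subsection{The free massive fermion}
Let $\A$ be the even part of the free Majorana field of mass $m_0>0$. Conditions (T1) and (T2) are standard. Two copies $\psi_1,\psi_2$ of the field form a Dirac field. For a test function $\theta$ on $\RR$, the gauge transformation
\[
\psi_2(0,x)\mapsto\sin\theta(x)\,\psi_1(0,x)+\cos\theta(x)\,\psi_2(0,x)
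\]
is of the form $W^*\cdot W$ for a unitary $W$ \cite{CHO}. The energy of $W(\Omega\otimes\Omega)$ is the Schwinger term $\frac1{2\pi}\int\theta'^2$. The one-particle generators $h$ are first order differential operators, so $ghg=\frac12(g^2h+hg^2)$. Hence, for a unit vector $\Psi\in\D$,
\begin{equation}\label{rotate}
\<1\otimes P_\pm\>_{W(\Psi\otimes\Omega)}=\<p_\pm(0;\sin^2\theta)\>_\Psi+c_\pm(\theta),\qquad 0\le c_\pm(\theta)\le\frac1{2\pi}\int\theta'^2 .
\end{equation}
The left-hand side is positive. Taking $\sin\theta=\epsilon g$, dividing by $\epsilon^2$ and letting $\epsilon\to0$, we get (T3).

Let $X=\Theta(f_L)$ with $\mathrm{supp} f\subset\square_1$, and put $A=\min(1,X^2)$. Section \ref{bounds} gives $\|HX\Omega\|\le C/L$. By the gap, $\|X\Omega\|\le C/L$ and $A\le CL^{-2}+2H/m_0$ on the whole Fock space. Choose $\theta=\pi/2$ on $[-2L,2L]$, with support in $[-3L,3L]$ and $\int\theta'^2\le C/L$. Then \eqref{rotate} and Lemma \ref{local}(b) give
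\[
\<A\>_\Psi=\<1\otimes A\>_{W(\Psi\otimes\Omega)}\le C\<G_{3L}\>_\Psi .
\]
Therefore $|\<X\>_\Psi|\le\<A\>_\Psi^{1/2}\|(1+|X|)\Psi\|\le CL^{-1/2}\<(LG_{3L})^2\>_\Psi$, which is (T4).

Finite tensor products of these examples also satisfy the assumptions, because their local Hamiltonians are positive, commute and add up. Some assumption is necessary. A generalized free field with continuous masses down to zero has no waves, and $R=P$ has no gap.

\section{An improved bound on the trace}\label{trace}

From now on we assume (T1)--(T4), with $\kappa\le1$.

\subsection{A single cell}

We first put (T4) into a form which is linear in the local energy.

\begin{lemma}\label{single}
There are $\kappa_1\in(0,1]$ and a test function $w$ such that
\[
\min(1,|\Theta(f_L)|)\le CL^{-\kappa_1}\bigl(T^{00}(w_L)+C_1\bigr)
\]
whenever $L\ge1$, $\mathrm{supp} f\subset\square_1$ and $\|f\|_{C^3}\le1$.
\end{lemma}
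\begin{proof}
Choose $\Lambda_0\ge2$ such that $f^0,h^0$ are supported in $\square_{\Lambda_0-1}$. Put $\Lambda=\Lambda_0L$ and $\E=\Lambda G_\Lambda\ge1$. Then $\E=T^{00}(w_L)+C_1$ for a fixed $w$.

Let $1\le l\le L$, $y\in\square_L$ and $X=T^{00}(h^0_l(\cdot-y))$. By Lemma \ref{local}, $X$ and each of its iterated commutators with $G=1+lG_\Lambda$ are $G$-bounded, uniformly in $l,L,y$. Thus $\|G^jX\Psi\|\le C_j\|G^{j+1}\Psi\|$, and so $X^{2N}\le C\E^{2N}$. By (T4), $\pm\Theta(f^0_l(\cdot-y))\le Cl^{-\kappa}\E^{2N}$.

The difference between $f_L$ and $f_L*l^{-2}f^0_l$ is $(l/L)\tilde f_L$, where $\|\tilde f\|_{C^1}\le C\|f\|_{C^2}$. We estimate it by Lemma \ref{local}(c) and choose $l=L^{1-\kappa/4}$. This gives
\[
\pm\Theta(f_L)\le C\bigl((L/l)^2l^{-\kappa}+l/L\bigr)\E^{2N}\le CL^{-\kappa/4}\E^{2N}.
\]
We also have $\pm\Theta(f_L)\le C\E$. The three lines theorem yields $\pm\Theta(f_L)\le CL^{-\kappa/(16N)}\E^{3/2}$. The same holds for $\partial_tf$, so Lemma \ref{form} gives $\Theta(f_L)^2\le CL^{-\kappa/(8N)}\E^3$. Finally, the cube root is operator monotone and $\min(1,|x|)\le|x|^{2/3}$.
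\end{proof}

\subsection{Rows of cells}

Put $s=\kappa_1/11$ and $q=1+s$, and choose $\Lambda_1\ge1$ with $\mathrm{supp}\,w\subset\square_{\Lambda_1}$. To a scale $L\ge L_0:=12^{1/s}$ we attach
\[
\rho=L^s,\qquad \tau=L/\rho,\qquad \mu=L/\tau^2 .
\]
Fix a probability density $\eta\in C_c^\infty(-1,1)$ and put $\eta^\tau=\tau^{-1}\eta(\cdot/\tau)$. The {\bf cell} of scale $L$ is
\[
\varphi^L(t,x)=\eta^\tau(t)\,\bigl(1_{[-L/2+3\tau,\,L/2-3\tau]}*\eta^\tau\bigr)(x),\qquad \int\varphi^L=L(1-6/\rho).
\]
A {\bf row} of scale $L$ is a finite sum $F=\sum_{j\in J}c_jf_j$. Here $J\subset\mathbb Z$, $|c_j|\le1$, and $f_j$ is the translate of $\varphi^L$ with centre $(t_0,x_0+jL)$. The $f_j$ are supported in mutually spacelike double cones.

Let $M(L)$ be the least constant such that
\[
\Theta(F)\le M(L)\,(G_\Lambda+|J|\mu)^q
\]
for all $\Lambda$ and all rows of scale $L$ with centres in $\square_{\Lambda-2\Lambda_1L}$. We shall bound $M(L)$ uniformly by induction on the scale. The inductive step is needed in two cases:
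\begin{enumerate}
\item[(A)] $F$ is a row as in the definition of $M(L)$;
\item[(B)] $J=\{0\}$ and $F=f_0=L^{-1}f_L$, where $\mathrm{supp} f\subset\square_1$ and $\|f\|_{C^3}\le\frac12$. In this case we keep $\rho=L^s$, but put $\tau=L$, $\mu=1/L$ and $\Lambda=2\Lambda_1L$.
\end{enumerate}
In both cases $\mu=L/\tau^2$ and $\int\sup_x|F|\,dt\le1$. For $|\alpha|\le2$, the function $\tau^{|\alpha|}\partial^\alpha F$ is a bounded multiple of a function of type $(\tau,C|J|L/\tau)$. Put $G=G_\Lambda+|J|\mu\ge1/L$. By Lemma \ref{local}, for any coefficients $|c_j|\le1$,
\begin{equation}\label{apriori}
\pm\Theta(F)\le CG,\qquad \|[G,\Theta(F)]\Psi\|\le C\tau^{-1}\|G\Psi\|,\qquad G\le\rho\,G^q .
\end{equation}
In particular $M(L)\le C\rho$.

\begin{lemma}\label{step}
Suppose that $l:=L/\rho^3\ge L_0$. In both cases (A) and (B),
\[
\Theta(F)\le\Bigl(e^{C\tau/L}(1+C\rho^{-1/2})M(l)+C\rho^{-1}\Bigr)G^q .
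\]
\end{lemma}
\begin{proof}
{\it Subdivision.} Let $J'\subset J$ and $F'=\sum_{j\in J'}c_jf_j$. We have
\[
F'*\varphi^l=\int dt'\int_0^ldx'\sum_{i\in\mathbb Z}F'(t',x'+il)\,\varphi^l\bigl(\cdot-(t',x'+il)\bigr).
\]
The sum is $\sup_x|F'(t',x)|$ times a row of scale $l$. This row has at most $3\rho^3|J'|$ cells, and their centres lie in $\square_{\Lambda-2\Lambda_1l}$. The parameter $\mu$ of scale $l$ is at most $\rho^5/L$. Moreover $l/\!\int\varphi^l\le1+C\rho^{-1/2}$, because $l^s\ge\rho^{1/2}$.

The error $F'-F'*\varphi^l/\!\int\varphi^l$ is $Cl/\tau\le C\rho^{-2}$ times a function of type $(2\tau,C|J|L/\tau)$. It therefore contributes at most $C\rho^{-2}G\le C\rho^{-1}G^q$. Hence
\begin{equation}\label{subdivide}
\Theta(F')\le(1+C\rho^{-1/2})M(l)\bigl(G+3\rho^8|J'|/L\bigr)^q+C\rho^{-1}G^q .
\end{equation}
For $J'=J$ the term $3\rho^8|J'|/L$ is too large. We shall use \eqref{subdivide} only for a set $J'$ selected by a measurement.

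{\it Measurement.} The operators $X_j=\Theta(f_j)$ commute strongly. Fix a real Schwartz function $\zeta$ with $\|\zeta\|_2=1$ whose unitary Fourier transform $\hat\zeta$ is supported in $[-1,1]$. For $z\in\RR^J$ put
\[
W_z=\prod_{j\in J}\mu^{-1/2}\zeta\bigl((z_j-X_j)/\mu\bigr).
\]
These operators preserve $\D$ by the commutator theorem. Fix a unit vector $\Psi\in\D$. Let $\mathbb E$ be the expectation for the probability measure $\|W_z\Psi\|^2dz$, and let $\<\cdot\>_z$ be the normalized state given by $W_z\Psi$. By Plancherel's theorem,
\[
\Gamma^q:=\mathbb E\<G^q\>_z=\int\<G^q\>_{e^{iY_\xi}\Psi}\prod_j|\hat\zeta(\xi_j)|^2\,d\xi,\qquad Y_\xi=\mu^{-1}\sum_j\xi_jX_j .
\]
As $|\xi_j|\le1$, \eqref{apriori} gives $\|[G,Y_\xi]\Psi'\|\le C(\tau/L)\|G\Psi'\|$ on $\D$. By Gronwall's inequality, $e^{-iY_\xi}G^2e^{iY_\xi}\le e^{C\tau/L}G^2$. The power $q/2$ is operator monotone, so
\begin{equation}\label{cost}
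\Gamma^q\le e^{C\tau/L}\<G^q\>_\Psi .
\end{equation}
Put $K=\rho^9/L$ and $J_z=\{j:|z_j|>K\}$. Since $W_z$ commutes with the $X_j$,
\begin{equation}\label{split}
\<\Theta(F)\>_\Psi=\mathbb E\Bigl\<\sum_{j\in J_z}c_jX_j\Bigr\>_z+\mathbb E\Bigl\<\sum_{j\notin J_z}c_jX_j\Bigr\>_z .
\end{equation}

{\it Large outcomes.} For each $z$,
\[
K|J_z|\le\Bigl\<\sum_{j\in J_z}\mathrm{sgn}(z_j)X_j\Bigr\>_z+\sum_{j\in J}\<|z_j-X_j|\>_z .
\]
The first term is at most $C\<G\>_z$ by \eqref{apriori}, and $\mathbb E\<|z_j-X_j|^q\>_z=C\mu^q$. The inequalities of Jensen and Minkowski give
\[
K\,(\mathbb E|J_z|^q)^{1/q}\le C(\Gamma+|J|\mu)\le C\Gamma .
\]
Using Minkowski's inequality again, we get
\[
\mathbb E\bigl\<(G+3\rho^8|J_z|/L)^q\bigr\>_z\le(1+C\rho^{-1})\Gamma^q .
\]
By \eqref{subdivide} with $J'=J_z$ and by \eqref{cost}, the first term of \eqref{split} obeys the asserted bound.

{\it Small outcomes.} The second term of \eqref{split} equals $\sum_jc_j\<\omega(X_j)\>_\Psi$, where
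\[
\omega(x)=x\int_{-K}^K\mu^{-1}\zeta\bigl((z-x)/\mu\bigr)^2dz .
\]
For $|x|>2K$ the integral is at most $C\mu/|x|$. Since $\mu\le K$, it follows that $|\omega(x)|\le C\min(K,|x|)$.

Each $f_j$ is a translate of $C\rho^4L^{-1}\tilde f_L$, with $\tilde f$ as in Lemma \ref{single}. That lemma gives
\[
|\omega(X_j)|\le CKL^{-\kappa_1}\bigl(T^{00}(w_L(\cdot-y_j))+C_1\bigr),
\]
where $y_j$ is the centre of $f_j$. The function $L^{-1}\sum_jw_L(\cdot-y_j)$ is supported in $\square_\Lambda$ and is a bounded multiple of a function of type $(\Lambda_1L,|J|)$. By Lemma \ref{local}(c),
\[
\sum_j|\omega(X_j)|\le C\rho^9L^{-\kappa_1}G=C\rho^{-2}G\le C\rho^{-1}G^q .\qedhere
\]
\end{proof}

\begin{proposition}\label{improved}
There are $\beta\in(0,1)$ and a test function $\tilde w$ such that, for every $f$ supported in $\square_1$ and all $L\ge1$,
\[
|\Theta(f_L)|^{1-\beta}\le C_fL^{-\beta}\bigl(T^{00}(\tilde w_L)+C_1\bigr).
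\]
\end{proposition}
\begin{proof}
In case (A) we have $\tau/L=1/\rho$. Hence Lemma \ref{step} gives
\[
1+M(L)\le(1+CL^{-s/2})\bigl(1+M(L^{1-3s})\bigr)\qquad\text{if } L^{1-3s}\ge L_0 .
\]
We iterate until the scale lies in $[L_0,L_0^{1/(1-3s)})$, where $M$ is bounded. Each step divides the scale by at least $12^3$, so the product of the prefactors is bounded. Thus $\sup_LM(L)<\infty$.

Put $\Lambda=2\Lambda_1L$ and $\E=\Lambda G_\Lambda=T^{00}(\tilde w_L)+C_1$. Case (B) now gives $\pm\Theta(f_L)\le C_fL^{-s}\E^q$ for large $L$. For bounded $L$ this follows from Lemma \ref{local}(c). The same bound holds for $\partial_tf$, so $\Theta(f_L)^2\le C_fL^{-2s}\E^{2q}$ by Lemma \ref{form}. Take the operator monotone power $1/(2q)$ and put $\beta=s/q$.
\end{proof}

\section{Asymptotic completeness}\label{completeness}

\subsection{The flux across a light ray}

In this section test functions of two variables are functions of $(u,v)$. For $U,V>0$ put
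\[
\Theta[f]_{U,V}=\int f\Bigl(\frac uU,\frac vV\Bigr)\Theta\,du\,dv,\qquad T_\pm[f]_{U,V}=\Bigl(\frac UV\Bigr)^{\pm1}\int f\Bigl(\frac uU,\frac vV\Bigr)T_\pm\,du\,dv .
\]
These operators are boosts of the ones with both scales equal to $\sqrt{UV}$. For all $U,V$, the conservation law reads
\begin{equation}\label{conservation}
T_+[\partial_vj]+\Theta[\partial_uj]=0=T_-[\partial_uj]+\Theta[\partial_vj].
\end{equation}
For $X=T_+[f]_{U,V}$ or $\Theta[f]_{U,V}$, Lemmas \ref{crude} and \ref{form} give
\begin{equation}\label{boosted}
\pm X\le C_f(1+UP_+),\qquad\|X\Psi\|\le C_f\|(1+UP_+)\Psi\| .
\end{equation}
For $T_-$ and $\Theta$ the same holds with $VP_-$ in place of $UP_+$. The constant depends only on $\|f\|_{C^2}$ and the diameter of the support.

A unit vector is {\bf almost local with energy below $E$} if it has the form $\Psi=\chi(H)A\Omega$, with $A$ local and $\chi\in C_c^\infty(-\infty,E)$. Fix a test function $k$ with
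\[
k=1\text{ on }[-1,1],\qquad\mathrm{supp}\,k\subset[-2,2],\qquad\textstyle\int k=0 .
\]

\begin{lemma}\label{exterior}
Let $\Psi$ be almost local and $V\ge U\ge1$.
\begin{enumerate}
\item[(a)] If $\mathrm{supp} f\subset\{uv<0\}$, then $|\<\Theta[f]_{U,V}\>_\Psi|+|\<T_-[f]_{U,U}\>_\Psi|\le C_{f,\Psi}$.
\item[(b)] If $|t|\le U/4$, then $|\<p_+(t;k_U(t-\cdot))-P_+\>_\Psi|\le C_\Psi U^{-1/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\Psi=\int\check\chi(t)e^{itH}Ae^{-itH}dt\;\Omega$, with $\check\chi$ a Schwartz function. Cut off the integral smoothly at $|t|\le\epsilon\ell$, for a small fixed $\epsilon$. We obtain local operators $B_\ell$ which, like their adjoints, preserve $\D$. They satisfy
\[
\|B_\ell\|+\|[H,B_\ell]\|\le C_\Psi,\qquad\|(1+H)(\Psi-B_\ell\Omega)\|\le C_\Psi/\ell .
\]
For bounded $U$ both claims follow from \eqref{boosted} and \eqref{sharp}, so let $U$ be large.

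(a) Either operator $X$ commutes with $B_U$. By \eqref{boosted},
\[
\|X\Psi\|\le\|B_U\|\|X\Omega\|+C_f\|(1+UH)(\Psi-B_U\Omega)\|\le C_{f,\Psi}.
\]

(b) For $\ell\ge U$, consider the form $X=p_+(t;(k_\ell-k_{2\ell})(t-\cdot))$. It commutes with $B_\ell$, and $\pm X\le C(H+1/\ell)$ by \eqref{sharp}. Hence
\[
|\<X\>_\Psi|\le|\<B_\ell^*B_\ell\Omega,X\Omega\>|+C_\Psi/\ell\le C_\Psi\ell^{-1/2}.
\]
Sum over $\ell=2^nU$ and use (T2).
\end{proof}

Put $\gamma=\beta/(1+\beta)$.

\begin{lemma}\label{flux}
Let $\Psi$ be almost local with energy below $E$, and let $\mathrm{supp} f\subset\{v>0\}$. There is $U_0$ such that, for all $U\ge U_0$ and all integers $n\ge0$,
\[
U^{-1}|\<\Theta[f]_{U,2^nU}\>_\Psi|\le C_f\,(n+1)\,2^{-n\gamma/2}E^{1+\gamma}.
\]
The constant $C_f$ does not depend on $\Psi$ or $E$. For $n=0$ the condition on the support is not needed.
\end{lemma}
\begin{proof}
Put $V=2^nU$ and $X=\Theta[f]_{U,V}$. By a partition of unity we may assume that the support of $f$ is very small compared with its distance from $\{v=0\}$. After a translation and a boost, Proposition \ref{improved} gives, for large $U$,
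\[
|X|^{1-\beta}\le C_f(UV)^{-\beta/2}\bigl(T_+[h]_{U,V}+T_-[h]_{U,V}+2\Theta[h]_{U,V}+C\bigr),
\]
with a fixed $h$ supported in $\{v>0\}$. By \eqref{boosted}, the expectations of the first and third terms are at most $C_f(1+UE)$. For $n=0$ this holds also for the second term, wherever $h$ is supported.

For general $n$, let $h^*$ be a translate of $h$ in the $u$-direction with support in $\{u<0\}$. We can write
\[
h-h^*=\partial_uj,\qquad h^*(u,v)-\tfrac12h^*(u/2,v)=\partial_uj^*,
\]
with test functions $j,j^*$ and $\mathrm{supp}\,j^*\subset\{u<0<v\}$. By \eqref{conservation},
\[
T_-[h]_{U,V}=-\Theta[\partial_vj]_{U,V}-\sum_{i=0}^{n-1}\Theta[\partial_vj^*]_{2^iU,V}+T_-[h^*]_{V,V}.
\]
By \eqref{boosted} and Lemma \ref{exterior}(a), the expectation of this is at most $C_f(1+UE)+C_{f,\Psi}(n+1)$. For large $U$ we conclude that
\[
\<|X|^{1-\beta}\>_\Psi\le C_f(2^{n/2}U)^{-\beta}(n+1)UE,\qquad\<X^2\>_\Psi\le C_f(UE)^2 .
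\]
Now use H\"older's inequality $\<|X|\>\le\<|X|^{1-\beta}\>^{1-\gamma}\<X^2\>^\gamma$ and $\beta(1-\gamma)=\gamma$.
\end{proof}

\subsection{The outgoing stress-energy tensor}

Fix a probability density $b\in C_c^\infty(3,4)$. For a test function $g$ on $\RR$ we define
\[
T^\out(g)=\lim_{V\to\infty}T_+[g\otimes b]_{1,V}.
\]

\begin{lemma}\label{outgoing}
This limit exists strongly on $\D$ and preserves $\D$. The field $T^\out$ commutes with $P_-$, is local on the line, and has dimension $2$ under boosts. It satisfies $i[P_+,T^\out(g)]=-T^\out(g')$ and
\begin{equation}\label{outbound}
\pm T^\out(g_U)\le C_g(P_++1/U),\qquad\|T^\out(g_U)\Psi\|\le C_g\|(P_++1/U)\Psi\| .
\end{equation}
The commutator theorem applies to $T^\out(g)$, and $e^{iT^\out(g)}\in\B_+$.
\end{lemma}
\begin{proof}
Let $X=T_+[g\otimes b]_{1,1}$, and average its translates in $v$ with the density $V^{-1}b(v/V)$. The result differs from $T_+[g\otimes b]_{1,V}$ by $O(V)$ terms, whose test functions have supports of bounded diameter and size $O(V^{-2})$. By \eqref{boosted}, the difference tends to zero on $\D$.

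The operators $X_n=X1_{[-n,n]}(X)$ are bounded and local. They satisfy
\[
\|(X-X_n)\Psi\|\le n^{-1}\|X^2\Psi\|\le Cn^{-1}\|(1+H)^2\Psi\|,
\]
and so do all their translates. Hence the limit exists and equals $\lim_n\Phi_+(X_n)$ on $\D$.

Locality follows from \eqref{chiral}. Covariance and the bounds follow from $T^\out(g_U)=\lim_VU^{-1}T_+[g\otimes b]_{U,V}$ and \eqref{boosted}. They imply that $\D$ is preserved and that the commutator theorem applies. Convergence on the core $\D$ implies strong resolvent convergence, which gives the last claim.
\end{proof}

We say that {\bf no massive particle is detected} if
\begin{equation}\label{nomass}
\lim_{L\to\infty}L^{-1}\<\Theta(f_L)\>_\Psi=0
\end{equation}
for all $\Psi\in\D$ and all $f$ supported in the open forward light cone. The quantity in \eqref{nomass} is the time-averaged reading of a detector of Araki--Haag type at timelike velocities. A particle of mass $m_0$ and energy $E$ contributes in proportion to $m_0^2/E$.

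\begin{proposition}\label{radiated}
There is $C_2>0$ such that, for every unit vector $\Psi\in1_{[0,E]}(H)\H$,
\[
\limsup_{U\to\infty}|\<T^\out(k_U)-P_+\>_\Psi|\le C_2E^{1+\gamma}.
\]
If no massive particle is detected, the left-hand side is zero.
\end{proposition}
\begin{proof}
By \eqref{outbound} and density, it suffices to treat almost local vectors with energy below $E$, for every $E$. Let $\vartheta$ be smooth, equal to $0$ below $-\frac12$ and to $1$ above $\frac12$. Put $\bar b(v)=\int_v^\infty b$ and $d=\bar b(\cdot/2)-\bar b$. We apply \eqref{conservation} to $\vartheta(u+v)k(u)\bar b(v)$ and to $k\otimes d$. With $j=\vartheta(u+v)k'(u)\bar b(v)$, this gives
\begin{align*}
T_+[k\otimes b]_{U,U}&=\int2\vartheta'(2t/U)\,p_+(t;k_U(t-\cdot))\,dt+\Theta[j]_{U,U},\\
T_+[k\otimes b]_{U,2V}&=T_+[k\otimes b]_{U,V}+\Theta[k'\otimes d]_{U,V}.
\end{align*}
By Lemma \ref{exterior}(b),
\begin{equation}\label{balance}
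\<T^\out(k_U)-P_+\>_\Psi=\frac1U\<\Theta[j]_{U,U}\>_\Psi+\frac1U\sum_{n\ge0}\<\Theta[k'\otimes d]_{U,2^nU}\>_\Psi+O(U^{-1/2}).
\end{equation}
The first claim now follows from Lemma \ref{flux}.

Assume \eqref{nomass}. The function $k'\otimes d$ has one part in $\{uv<0\}$ and one in the forward cone. By Lemma \ref{exterior}(a) and \eqref{nomass}, each term of the series in \eqref{balance} contributes zero in the limit. Lemma \ref{flux} allows us to interchange limit and sum.

The function $j$ splits into two such parts and a third one, supported in $|v|\le\epsilon$. The third part gives an operator $\Theta[j^\epsilon]_{U,\epsilon U}$, where the support and the $C^2$-norm of $j^\epsilon$ are bounded uniformly in $\epsilon$. Its expectation is at most $C(1+\epsilon UE)$ in modulus, by the mirror image of \eqref{boosted}. Let $U\to\infty$ and then $\epsilon\to0$.
\end{proof}

We next compare the radiated momentum with $Q_+$. For this we use the {\bf L\"uscher--Mack theorem} (see \cite{FST}). Consider a hermitian local Wightman field on the line, with positive energy and unique vacuum. Suppose that it is covariant under translations and under dilations with dimension $2$, and that its integral generates the translations. Then it satisfies the Virasoro relations \eqref{virasoro} below.

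\begin{lemma}
There is a real constant $c$ such that, on $\D$,
\begin{equation}\label{virasoro}
i[T^\out(g),T^\out(h)]=T^\out(g'h-gh')+c\int g'''h .
\end{equation}
\end{lemma}
\begin{proof}
Let $\Psi\in\H_+$ be a unit vector with energy at most $E$. A boost multiplies its energy by an arbitrary $\epsilon>0$, so the bound of Proposition \ref{radiated} improves to $C_2\epsilon^\gamma E^{1+\gamma}$. With \eqref{outbound} it follows that $T^\out(k_U)\to P_+$ as forms on $\H_+\cap\D$.

The field $T^\out$ is tempered by \eqref{outbound}, and the vectors it generates from $\Omega$ lie in $\H_+\cap\D$. By the L\"uscher--Mack theorem, the difference $Z$ of the two sides of \eqref{virasoro} annihilates $\Omega$. Let $B$ be local, smooth under translations and situated at large $u$. By \eqref{chiral}, $ZB\Omega=BZ\Omega=0$. The vectors $B\Omega$ are dense and $Z$ is symmetric, so $Z=0$.
\end{proof}

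\begin{lemma}\label{cooling}
Let $r\ge0$ and $0<\delta\le1$. Let $\Psi\in1_{[r,\infty)}(R_+)\H\cap\D$ be a unit vector with $\<P_+\>_\Psi\le r+\delta$. Then
\[
\limsup_{U\to\infty}\<T^\out(k_U)\>_\Psi\le C(1+r)\sqrt\delta .
\]
\end{lemma}
\begin{proof}
Since $\int k=0$, we have $k=a'$ for a test function $a$. Put $\Psi_\sigma=e^{i\sigma UT^\out(a_U)}\Psi$ and $y(\sigma)=\<P_+\>_{\Psi_\sigma}$. The unitary lies in $\B_+$ and hence commutes with $R_+$. Therefore $y(\sigma)\ge r$. By \eqref{virasoro},
\[
y'(\sigma)=-\<T^\out(k_U)\>_{\Psi_\sigma},\qquad y''(\sigma)=\<T^\out((k^2-ak')_U)\>_{\Psi_\sigma}+O(1/U).
\]
So \eqref{outbound} gives $|y'|+|y''|\le C(y+1/U)$. For $0\le\sigma\le1$, Gronwall's inequality and Taylor's formula yield
\[
r\le y(\sigma)\le r+\delta-\sigma\<T^\out(k_U)\>_\Psi+C\sigma^2(r+\delta+1/U).
\]
Take $\sigma=\sqrt\delta$.
\end{proof}

\subsection{Completeness of the waves}

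\begin{theorem}\label{main}
Let $\A$ be a local net on $\RR^2$ with a stress-energy tensor satisfying (T1)--(T4). There is $m>0$ such that the joint spectrum of the residual momenta is contained in
\[
\{0\}\cup\{(r_+,r_-):r_\pm>0,\ 4r_+r_-\ge m^2\}.
\]
In particular, the spectral subspace of masses below $m$ is contained in $\H^\rad$.
\end{theorem}
\begin{proof}
Let $(r_+,r_-)$ be a point of the spectrum with $r_+>0$, and let $\delta$ be small. The spectral projection $e$ for $|R_\pm-r_\pm|\le\delta$ is nonzero and commutes with $\B_+$ and $\B_-$. We use the minimality in Theorem \ref{BA} twice. First, $e\,1_{[0,\delta]}(Q_+)$ is nonzero. This projection lies in $\B_-'$, so $e\,1_{[0,\delta]}(Q_+)1_{[0,\delta]}(Q_-)$ is nonzero too.

Take a unit vector $\Psi$ in its range. On this range,
\[
H\le r_++r_-+4\delta,\qquad r_+-\delta\le R_+\le P_+\le r_++2\delta .
\]
Proposition \ref{radiated} and Lemma \ref{cooling} give
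\begin{equation}\label{gap}
r_+-\delta\le C(1+r_+)\sqrt\delta+C_2(r_++r_-+4\delta)^{1+\gamma}.
\end{equation}
Letting $\delta\to0$, we get $r_+\le C_2(r_++r_-)^{1+\gamma}$. This also holds if $r_+=0$. Adding the mirror image, we find that every nonzero point of the spectrum satisfies
\[
r_++r_-\ge m:=(2C_2)^{-1/\gamma}.
\]
The spectrum is boost invariant, so $\lambda r_++\lambda^{-1}r_-\ge m$ for all $\lambda>0$. This means $4r_+r_-\ge m^2$. The last claim follows from $R_+R_-\le P_+P_-$.
\end{proof}

\begin{theorem}\label{all}
Under the same assumptions, $\H^\rad=\H$ if and only if no massive particle is detected.
\end{theorem}
\begin{proof}
If \eqref{nomass} holds, then \eqref{gap} holds without its last term, by Proposition \ref{radiated}. Hence $R_+=0$, and likewise $R_-=0$.

Conversely, let $R=0$ and let $f$ be supported in the open forward cone. Put $Y_L=L^{-1}\Theta(f_L)$ and $D_L=\min(1,Y_L^2)$. Let $D$ be a weak limit point of $D_L$ as $L\to\infty$. The operator $D_L$ is localized at values of $u$ which tend to $+\infty$, so $D\in\B_+'$ by \eqref{chiral}. By \eqref{boosted}, $0\le D\le CP_+^2=CQ_+^2$.

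If $1_{[\epsilon,1]}(D)\ne0$, minimality gives $\epsilon\le C\delta^2$ for every $\delta>0$. Hence $D=0$, and $D_L\to0$ weakly. Finally,
\[
|\<Y_L\>_\Psi|\le\<D_L\>_\Psi^{1/2}\|(1+|Y_L|)\Psi\|\to0 .\qedhere
\]
\end{proof}

It remains to locate the collision states inside $\H^\rad$. Let $z$ be the projection onto $\overline{\B_+\ker Q_+}$. It lies in the centre of $\B_+$ and selects the states whose right-moving wave carries no charge. We say that the {\bf waves are uncharged} if $z=1$ on $\H^\rad$. Since $z\Omega=\Omega$, this holds whenever the restriction of $\B_+$ to $\H^\rad$ is a factor.

\begin{corollary}\label{unitary}
One has $\H^\out=z\H^\rad$. Suppose that (T1)--(T4) hold and that the outgoing and incoming waves are uncharged.
\begin{enumerate}
\item[(a)] For some $m>0$, the spectral subspace of masses below $m$ lies in $\H^\out\cap\H^{\mathrm{in}}$, and the S-matrix restricts to a unitary operator on it.
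\item[(b)] $\H^\out=\H$ if and only if no massive particle is detected. The same holds for $\H^{\mathrm{in}}$, with the backward cone in \eqref{nomass}.
\end{enumerate}
\end{corollary}
\begin{proof}
On $\H^\rad$ we have $Q_+=P_+$. Moreover $\ker P_+=\overline{\B_-\Omega}\subset\H^\rad$. Hence $\H^\rad\cap\ker Q_+=\H_-$. The projection onto $\H^\rad$ commutes with $\B_+$, so $z\H^\rad=\overline{\B_+\H_-}=\H^\out$. Now apply Theorems \ref{main} and \ref{all} and their incoming versions, and recall that the S-matrix intertwines the translations.
\end{proof}

\section{Conclusion and outlook}\label{outlook}

We have shown that two local bounds on the stress-energy tensor force a gapless two-dimensional theory to split, at large times, into waves and a remainder with a mass gap. No information on the S-matrix enters. Suppose in addition that the waves are uncharged, that no massive particle is detected in either time direction, and that Haag duality and the Bisognano--Wichmann property hold. Then Corollary \ref{unitary} supplies the completeness required in \cite[Section 3]{Ta1}. The wedge algebra therefore has the form
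\[
\{x\otimes1,\ \mathrm{Ad}\,S(1\otimes y):x\in\A_+^\out(\RR_-),\ y\in\A_-^\out(\RR_+)\}''
\]
with two chiral nets $\A^\out_\pm$. The form of wedge algebra used in \cite{BT} is thus the general one for such theories.

Three questions remain. The first is to verify (T3) and (T4) in a model with interacting waves, for which the critical $\phi^4_2$ theory is a natural candidate. The second concerns marginally irrelevant interactions, which (T4) excludes. For them the series \eqref{balance} is no longer controlled by our estimates. The third is to resolve the gapped remainder into massive particles or infraparticles. This requires control of the long-range forces which the waves mediate between them.

\begin{thebibliography}{99}
\bibitem{BT} M. Bischoff, Y. Tanimoto, Construction of wedge-local nets of observables through Longo-Witten endomorphisms. II, Commun. Math. Phys. 317 (2013).
\bibitem{Bo} H.-J. Borchers, {\it Translation Group and Particle Representations in Quantum Field Theory}, Springer, 1996.
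\bibitem{Bu75} D. Buchholz, Collision theory for waves in two dimensions and a characterization of models with trivial S-matrix, Commun. Math. Phys. 45 (1975).
\bibitem{Bu94} D. Buchholz, On the manifestations of particles, arXiv:hep-th/9511023.
\bibitem{CHO} A. L. Carey, C. A. Hurst, D. M. O'Brien, Automorphisms of the canonical anticommutation relations and index theory, J. Funct. Anal. 48 (1982).
\bibitem{CTW} S. Carpi, Y. Tanimoto, M. Weiner, Local energy bounds and strong locality in chiral CFT, Commun. Math. Phys. 390 (2022).
\bibitem{Cu} I. Cuculescu, Martingales on von Neumann algebras, J. Multivariate Anal. 1 (1971).
\bibitem{DGK} W. De Roeck, M. Griesemer, A. Kupiainen, Asymptotic completeness for the massless spin-boson model, Adv. Math. 268 (2015).
\bibitem{Dy} W. Dybalski, Spectral theory of automorphism groups and particle structures in quantum field theory, arXiv:0901.3127.
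\bibitem{DG} W. Dybalski, C. G\'erard, A criterion for asymptotic completeness in local relativistic QFT, Commun. Math. Phys. 332 (2014).
\bibitem{DT1} W. Dybalski, Y. Tanimoto, Asymptotic completeness in a class of massless relativistic quantum field theories, Commun. Math. Phys. 305 (2011).
\bibitem{DT2} W. Dybalski, Y. Tanimoto, Asymptotic completeness for infraparticles in two-dimensional conformal field theory, Lett. Math. Phys. 103 (2013).
\bibitem{FS} J. Faupin, I. M. Sigal, On Rayleigh scattering in non-relativistic quantum electrodynamics, Commun. Math. Phys. 328 (2014).
\bibitem{FH} C. J. Fewster, S. Hollands, Quantum energy inequalities in two-dimensional conformal field theory, Rev. Math. Phys. 17 (2005).
\bibitem{Fl} \'E. \'E. Flanagan, Quantum inequalities in two-dimensional Minkowski spacetime, Phys. Rev. D 56 (1997).
\bibitem{FR} J. R. Fliss, A. Rolph, Curious QNEIs from QNEC: new bounds on null energy in quantum field theory, arXiv:2510.26247.
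\bibitem{FHe} K. Fredenhagen, J. Hertel, Local algebras of observables and pointlike localized fields, Commun. Math. Phys. 80 (1981).
\bibitem{Fr} J. Fr\"ohlich, Application of commutator theorems to the integration of representations of Lie algebras and commutation relations, Commun. Math. Phys. 54 (1977).
\bibitem{FMS} J. Fr\"ohlich, G. Morchio, F. Strocchi, Charged sectors and scattering states in quantum electrodynamics, Ann. Phys. 119 (1979).
\bibitem{FST} P. Furlan, G. M. Sotkov, I. T. Todorov, Two-dimensional conformal quantum field theory, Riv. Nuovo Cim. 12 (1989).
\bibitem{Le} G. Lechner, Construction of quantum field theories with factorizing S-matrices, Commun. Math. Phys. 277 (2008).
\bibitem{Ta1} Y. Tanimoto, Construction of wedge-local nets of observables through Longo-Witten endomorphisms, Commun. Math. Phys. 314 (2012).
\bibitem{Ta2} Y. Tanimoto, Noninteraction of waves in two-dimensional conformal field theory, Commun. Math. Phys. 314 (2012).
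\bibitem{TL} V. Toledano Laredo, Integrating unitary representations of infinite-dimensional Lie groups, J. Funct. Anal. 161 (1999).
\end{thebibliography}
\end{document}
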